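\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Lifting for generic matrix systems]{The lifting property for generic matrix systems and Cuntz envelopes of free spectrahedra}
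\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a generic operator subsystem of $M_d$, of any dimension from $4$ to $d^2-1$, has the lifting property. This happens precisely when its codimension is a perfect square $m^2$ and its linear pencil has rank at least $mn$ on every level $n$ of the associated free spectrahedron. The $C^*$-envelope of the free spectrahedron is then the Cuntz algebra $\cO_{m(d-m)}$, and in every other generic case it is not exact. The rank condition is decided by a semidefinite program and holds on a nonempty open set for each $m$. We deduce that the free polar dual of a generic free spectrahedron in this range is not a free spectrahedron. Our methods also show that three universal anticommuting self-adjoint unitaries span an operator system without the lifting property.
\end{abstract}

\maketitle

\section{Introduction}

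An operator system has the lifting property if every unital completely positive (UCP) map from it into a quotient $C^*$-algebra has a UCP lift. Matrix algebras have this property by the Choi--Effros theorem \cite{CE}, but Kavruk found a subsystem of $M_4$ that does not \cite{Kav}. Deciding which systems of matrices lift is also a problem in matrix convexity. The span of $I,A_1,\dots,A_g$ lifts if and only if the operator system of the free spectrahedron $\cD_A$ is exact, and this in turn means that $\cD_A$ is uniformly approximated by the matrix convex hulls of its individual levels \cite{Kav,PP}.

The literature has approached the problem through particular families. On the positive side, Zheng \cite{Zh} and Paulsen and Zheng \cite{PZ} studied the span of the Cuntz isometries, which is exact and whose dual is a system of matrices. On the negative side, there are examples built from free products of groups, such as the cubes and prisms of \cite{Kav,FMMS}. Scherer \cite{Sch} and Harris \cite{Har} recently found three-dimensional systems without the lifting property inside infinite-dimensional $C^*$-algebras. Evert and Passer \cite{EP} note the scarcity of examples and ask about the span of three universal anticommuting self-adjoint unitaries.

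We solve the problem for generic tuples of $g$ self-adjoint complex $d\times d$ matrices, for all $d$ and all $3\le g\le d^2-2$. By Theorem \ref{thm:main}, the lifting property holds if and only if $d^2-1-g$ is a perfect square $m^2$ and
\[ \rank L_A(X)\ \ge\ mn \qquad\text{for all $n$ and all } X\in\cD_A(n). \]
In that case the $C^*$-envelope of $\cD_A$ is $\cO_{m(d-m)}$, whatever the coefficients are, and otherwise it is not exact. In particular, the tuples whose span lifts have positive measure if and only if $d^2-1-g$ is a perfect square.

The two directions use different deformations. For sufficiency, we show that the $C^*$-envelope stays constant along suitable paths of pencils. This is analogous to the stability of Cuntz--Toeplitz algebras under deformed Wick relations, due to J{\o}rgensen, Schmitt, and Werner \cite{JSW}, though our proof imitates Ehresmann's fibration theorem. For necessity, we magnify the free spectrahedron near a matrix extreme point, as in the scaling method of several complex variables, and obtain a numerical obstruction to lifting.

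After fixing notation below, we prove sufficiency in Section \ref{sec:cuntz}. Section \ref{sec:obstruction} develops the obstruction, and Corollary \ref{cor:spin} uses it to answer \cite[Question 2]{EP}. Neither of these sections assumes genericity. Section \ref{sec:generic} completes the classification and applies it to free polar duals.

\subsection{Preliminaries and notation}

All matrices are complex, and ``positive'' means positive semidefinite. Spaces of matrices carry the Hilbert--Schmidt inner product. We write $\tau=\tr\otimes\operatorname{id}$, and $Y^\dagger$ is the Moore--Penrose inverse of $Y$.

\begin{definition}
For self-adjoint $A_1,\dots,A_g\in M_d$, put $L_A(X)=I-\sum A_i\otimes X_i$ and $S_A=\spn(I,A_1,\dots,A_g)$. Level $n$ of the \textbf{free spectrahedron} $\cD_A$ consists of the self-adjoint $X\in M_n^g$ with $L_A(X)\succeq0$. We always assume that $\cD_A$ is bounded.
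\end{definition}

It will be convenient not to single out a unit.

\begin{definition}
A \textbf{system} is a self-adjoint subspace $S\subseteq M_d$ that contains a positive definite matrix. Throughout,
\[ J=S^\perp,\qquad s=\dim S,\qquad j=\dim J=d^2-s. \]
The systems $a^*Sa$ with $a$ invertible are \textbf{congruent} to $S$. A positive $X\in S\otimes M_n$ is \textbf{nondegenerate} if $\tau(X)$ is invertible, or equivalently if $X(I\otimes h)\ne0$ for all $0\ne h\in\CC^n$. For a unital $C^*$-algebra $\cB$, let
\[ \cD(S,\cB)=\{X\in S\otimes\cB:\ X\succeq0,\ \tau(X)=1\}. \]
\end{definition}

The systems of dimension $s$ form an open subset of a real Grassmannian. A property of systems or tuples is \textbf{generic} if it holds outside a proper real algebraic subset. For instance, membership in a dense semialgebraic set is generic. We use without comment that the self-adjoint subspaces of a self-adjoint space are Zariski dense in its complex Grassmannian.

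The elements of $\cD(S,\cB)$ have norm at most $d$. They are the UCP maps into $\cB$ from the dual operator system $S^*$ with unit $\tr|_S$. An element of $\cD(S,B(H))$ is \textbf{maximal} if its only dilations are direct sums. By \cite{DM}, the $C^*$-envelope $C^*_e(S^*)$ is generated by the entries of the direct sum of the maximal elements.

Since $\cD_A$ is bounded, some positive definite $\sigma$ of trace one is orthogonal to every $A_i$. With $S=\sigma^{1/2}S_A\sigma^{1/2}$, conjugating $L_A(X)$ by $\sigma^{1/2}\otimes I$ identifies $\cD_A(n)$ with $\cD(S,M_n)$. Thus $S^*$ is the operator system of $\cD_A$, and we write $C^*_e(\cD_A)$ for its envelope.

We need two characterizations of the lifting property. First, $S$ has it if and only if $S^*$ is exact \cite[Theorem 6.6]{Kav}. Second, $S$ has it if and only if $S\otimes_{\min}B(H)=S\otimes_{\max}B(H)$ for every $H$ \cite[Theorem 8.5]{KPTT}. The latter says that each positive element of $S\otimes B(H)$ is a norm limit of elements
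\begin{equation}\label{eq:approx}
(\operatorname{id}\otimes\theta)(F),\qquad 0\preceq F\in S\otimes M_k,\quad \theta:M_k\to B(H)\text{ completely positive},
\end{equation}
where $k$ may vary. This condition is invariant under congruence, and a small perturbation lets us take $F$ invertible.

\begin{definition}
Let $X\in S\otimes M_n$ be positive, with range projection $P_X$ and kernel projection $Q_X$. We call $X$ \textbf{pure} if $(S\otimes M_n)\cap P_XM_{dn}P_X$ is one-dimensional. Viewing $M_d\otimes\CC^n$ as a space of block columns, the \textbf{dilation space} and \textbf{relation space} of $X$ are
\[ \fK_X=\{\beta\in S\otimes\CC^n: Q_X\beta=0\},\qquad \fR_X=\{y\in J\otimes\CC^n: Xy=0\}. \]
\end{definition}

The pure elements are those on extreme rays of the positive cone, and $\fK_X$ is a homogeneous version of the dilation subspace of \cite{EHKM,EH}. The second item below is the rank bound of Pataki \cite{Pat}.

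\begin{lemma}\label{lem:count}
Let $X\in S\otimes M_n$ be positive of rank $r$.
\begin{enumerate}
\item $\dim\fK_X=dr-jn+\dim\fR_X$. If $\fR_X=0$, then $Q_X(S\otimes\CC^n)=Q_X(M_d\otimes\CC^n)$.
\item If $X$ is pure, then $r^2\le jn^2+1$. If $C=C^*$ and $W$ has minimal rank among the positive elements of $S-C$, then $S\cap P_WM_dP_W=0$ and $(\rank W)^2\le j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orthogonal complement of $P_X(J\otimes\CC^n)$ in $P_X(M_d\otimes\CC^n)$ is $\fK_X$, and that of $Q_X(S\otimes\CC^n)$ in $Q_X(M_d\otimes\CC^n)$ is $\fR_X$. This gives (1). If $0\ne x=x^*\in S\cap P_WM_dP_W$, then some $W+tx$ is positive of smaller rank. Both inequalities in (2) now follow by counting dimensions.
\end{proof}

We will use the following construction repeatedly. Let $Y\in S\otimes M_l$ be positive, let $\beta\in\fK_Y$, and put $C=\beta^*Y^\dagger\beta$. If $W\in S\otimes M_n-C\otimes I_n$ is positive, then by Schur complements
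\begin{equation}\label{eq:dilate}
Z=\begin{bmatrix}Y\otimes I_n&\beta\otimes I_n\\ \beta^*\otimes I_n&W+C\otimes I_n\end{bmatrix}\in S\otimes M_{(l+1)n}
\end{equation}
is positive, and $\rank Z=n\rank Y+\rank W$.

\section{Cuntz algebras}\label{sec:cuntz}

We begin with an operator version of the kernel test for maximality in \cite{EHKM,EH}. We identify $M_d\otimes H$ with $\Hom(\CC^d,\CC^d\otimes H)$.

\begin{lemma}\label{lem:max}
Write $X\in\cD(S,B(H))$ as $V^*V$, where $V:\CC^d\otimes H\to K$ has dense range. Then $X$ is maximal if and only if
\[ \Theta:(\CC I+J)\otimes H\to\Hom(\CC^d,K),\qquad \Theta(y)=Vy, \]
has dense range.
\end{lemma}
\begin{proof}
An element $k$ is orthogonal to $\ran\Theta$ precisely when $\beta=V^*k$ lies in $S\otimes H$ and $\tau(\beta)=0$. If $k\ne0$ and $x_0\in S$ is positive definite of trace one, then $\left[\begin{smallmatrix}X&\varepsilon\beta\\ \varepsilon\beta^*&x_0\end{smallmatrix}\right]$ is a nontrivial dilation for small $\varepsilon>0$. Conversely, a nontrivial dilation compresses to one on $H\oplus\CC$, whose off-diagonal entry has the form $V^*k$ by positivity.
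\end{proof}

\begin{definition}
A system is \textbf{regular} if $\fR_X=0$ for every nondegenerate positive $X$, at every level.
\end{definition}

\begin{theorem}\label{thm:flow}
If $(S_t)_{0\le t\le1}$ is a smooth path of regular systems, then $C^*_e(S_0^*)\cong C^*_e(S_1^*)$.
\end{theorem}
\begin{proof}
Choose a smoothly varying self-adjoint basis $B_1(t),\dots,B_j(t)$ of $S_t^\perp$. For $X\in M_d\otimes\cB$, put
\[ \Gamma_t(X)=[\tau(B_\alpha XB_{\alpha'})]_{\alpha,\alpha'}\in M_j(\cB). \]
If $X\succeq0$ and $\cB\subseteq B(H)$, then $\langle\Gamma_t(X)h,h\rangle=\|X^{1/2}\sum B_\alpha\otimes h_\alpha\|_2^2$. This number depends only on the compression of $X$ to the span of $h_1,\dots,h_j$. Regularity and compactness therefore give $\delta>0$ such that $\Gamma_t(X)\succeq\delta$ for all $t$, all $\cB$, and all $X\in\cD(S_t,\cB)$.

Where $X$ is self-adjoint and $\Gamma_t(X)$ is invertible, consider the differential equation
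\begin{equation}\label{eq:ode}
\dot X=Xy+y^*X,\qquad y=\sum_\alpha B_\alpha\otimes y_\alpha,\qquad (y_\alpha)_\alpha=-\tfrac12\,\Gamma_t(X)^{-1}\big(\tau(\dot B_\alpha X)\big)_\alpha .
\end{equation}
Start at $X_0\in\cD(S_0,\cB)$. By construction $\tau(B_\alpha Xy)=-\frac12\tau(\dot B_\alpha X)$, which is self-adjoint, so $\tau(B_\alpha X)$ has derivative zero. Hence $X_t\in S_t\otimes\cB$. It follows that $\tau(Xy)=0$, so $\tau(X_t)=1$. Finally, $X_t=u_t^*X_0u_t$, where $u_t$ is the invertible solution of $\dot u=uy$ with $u_0=1$. Thus $X_t\in\cD(S_t,\cB)$, and the bounds $\|X_t\|\le d$ and $\Gamma_t(X_t)\succeq\delta$ show that the solution exists on $[0,1]$.

The equation can also be run backwards, so it defines a bijection $\cD(S_0,\cB)\to\cD(S_1,\cB)$. These bijections commute with unital $*$-homomorphisms. They are therefore induced by an isomorphism between the universal $C^*$-algebras of $S_0^*$ and $S_1^*$. This isomorphism descends to the envelopes once we know that the flow preserves maximality.

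Write $X_0=V^*V$ as in Lemma \ref{lem:max}. Then $X_t=(Vu_t)^*(Vu_t)$, and $Vu_t$ has dense range in the same space $K$. In the basis $I,B_1(t),\dots,B_j(t)$, the operators $\Theta_t:H^{j+1}\to\Hom(\CC^d,K)$ form a norm-continuous path with $\Theta_t^*\Theta_t=1\oplus\Gamma_t(X_t)$ invertible. Their range projections are then norm continuous. So $\Theta_0$ has dense range if and only if $\Theta_1$ does.
\end{proof}

\subsection{The rank condition}

For the rest of this section, $j=m^2$ and $\kappa=d-m$, where $m\kappa\ge2$. The last inequality is equivalent to $4\le s\le d^2-1$.

\begin{definition}
The system $S$ satisfies the \textbf{rank condition} if every nondegenerate positive $X\in S\otimes M_n$ has rank at least $mn$, for all $n$. A self-adjoint $C\in M_d$ is \textbf{admissible} for $S$ if every positive element of $S\otimes M_n-C\otimes I_n$ has rank at least $mn$, for all $n$.
\end{definition}

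The rank condition is invariant under congruence. For $S_A$, it says that $\rank L_A(X)\ge mn$ on $\cD_A(n)$.

\begin{example}\label{ex:model}
Let $P$ be the projection onto the first $m$ coordinates, and let
\[ S_{d,m}=\Big\{x\in M_d:\ PxP=\frac{\tr x}{m+1}\,P\Big\}. \]
This system has codimension $m^2$, and its upper left corner shows that it satisfies the rank condition. For $X\in\cD(S_{d,m},B(H))$, write $\sqrt{m+1}\,V=[V_1\ \cdots\ V_d]$ in Lemma \ref{lem:max}. The row $U=[V_1\ \cdots\ V_m]:H^m\to K$ and the column $U'=(V_{m+l})_{l\le\kappa}:H\to K^\kappa$ are isometries.

Since $\CC I+J=PM_dP+\CC(I-P)$, the range of $\Theta$ is $(\ran U)^m\oplus\ran U'$. Hence $X$ is maximal precisely when $U$ and $U'$ are unitary. Equivalently,
\[ (m+1)X=\begin{bmatrix}I&z\\ z^*&z^*z\end{bmatrix},\qquad z=[z_{il}]\in M_{m,\kappa}(B(H)), \]
where the $m\kappa$ operators $z_{il}^*$ are Cuntz isometries. Thus $C^*_e(S_{d,m}^*)\cong\cO_{m\kappa}$. The case $\kappa=1$ is the example of \cite{Zh,PZ}.
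\end{example}

\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item If $S$ satisfies the rank condition, then it has an admissible matrix.
\item Let $C$ be admissible for a system $S$, and let $W_0$ be a positive element of $S-C$ of minimal rank. Then $\rank W_0=m$ and $M_d=S\oplus P_{W_0}M_dP_{W_0}$. For every positive definite $G$ with $\tr(GW_0)<1$,
\[ S_G=\{x-tC:\ x\in S,\ t=\tr(G(x-tC))\} \]
is a system of codimension $m^2$ that satisfies the rank condition. It depends smoothly on $G$ up to $G=0$, where it equals $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A pure $p\in S$ has rank $m$ and $\dim\fK_p\ge m\kappa\ge2$, by Lemma \ref{lem:count}. Choose $\beta\in\fK_p\setminus\CC p$ and put $C=\beta^*p^\dagger\beta$. Since $p$ and $\beta$ are linearly independent, the first block row of \eqref{eq:dilate} shows that $Z$ is nondegenerate. So $mn+\rank W\ge2mn$.

(2) The claims about $W_0$ follow from Lemma \ref{lem:count}(2). In particular $C\notin S$, so $S_G$ is a hyperplane of $S\oplus\CC C$ that varies smoothly as stated. It contains $W_0+x_0$ for a suitably scaled positive definite $x_0\in S$.

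If $X\in S_G\otimes M_n$ is positive and nondegenerate, then $\rho=\tau(GX)$ is positive definite and $X\in S\otimes M_n-C\otimes\rho$. Conjugating by $I\otimes\rho^{-1/2}$ gives $\rank X\ge mn$.
\end{proof}

Although it involves every level, the rank condition has a finite certificate. Fix a self-adjoint basis $B_1,\dots,B_j$ of $J$.

\begin{proposition}\label{prop:sdp}
The system $S$ satisfies the rank condition if and only if there is a projection $R\in M_d$ of rank $m$ such that
\begin{equation}\label{eq:sdp}
[B_\alpha RB_{\alpha'}]_{\alpha,\alpha'}+J\otimes M_j\quad\text{contains a positive definite matrix.}
\end{equation}
Such systems are regular, and they form an open semialgebraic set.
\end{proposition}
\begin{proof}
Let $\Xi=[B_\alpha RB_{\alpha'}]$. By separation, \eqref{eq:sdp} says that $\tr(X'\Xi)>0$ for all nonzero positive $X'\in S\otimes M_j$. Each such $X'$ is $(I\otimes h)^*X(I\otimes h)$, with $X\in S\otimes M_n$ nondegenerate and $0\ne h=[h_1\ \cdots\ h_j]\in M_{n,j}$. For $y=\sum B_\alpha\otimes h_\alpha$ we have $\tr(X'\Xi)=\|X^{1/2}yR\|_2^2$. So \eqref{eq:sdp} holds if and only if
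\begin{equation}\label{eq:inj}
J\otimes\CC^n\to\Hom(\ran R,\ran X),\qquad y\mapsto P_XyR,
\end{equation}
is injective for every nondegenerate positive $X$. It suffices to test pure $X'$, and hence pure $X$. Injectivity gives both $\fR_X=0$ and $m^2n\le m\rank X$.

Conversely, assume the rank condition. Take $p,\beta,C,W_0$ as in Lemma \ref{lem:slice} and its proof, and let $R=P_{W_0}$. A pure nondegenerate $X$ has rank exactly $mn$, so the two spaces in \eqref{eq:inj} have equal dimension. If the map is not injective, then it is not surjective, and there is a nonzero $\mu=P_X\mu R\in S\otimes\CC^n$. For the largest $t$ that keeps
\[ \begin{bmatrix}p&0&\beta\\0&X&t\mu\\ \beta^*&t\mu^*&W_0+C\end{bmatrix}\in S\otimes M_{n+2} \]
positive, this matrix has rank less than $m(n+2)$. Its first two block rows show that it is nondegenerate, a contradiction. Finally, \eqref{eq:sdp} is an open semialgebraic condition.
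\end{proof}

The proof constructs the projection $R$, after which \eqref{eq:sdp} is a single semidefinite program.

\begin{theorem}\label{thm:cuntz}
If $S$ satisfies the rank condition, then $C^*_e(S^*)\cong\cO_{m(d-m)}$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:flow}, Example \ref{ex:model}, and Proposition \ref{prop:sdp}, it is enough to join $S$ to $S_{d,m}$ by a piecewise smooth path of systems satisfying the rank condition. Take $C$ and $W_0$ from Lemma \ref{lem:slice}. As $GL_d(\CC)$ is connected, we may first apply a congruence so that $W_0$ is the projection $P$ of Example \ref{ex:model}. Then $S=\{x:PxP=\Lambda(x)\}$ for a linear map $\Lambda:M_d\to PM_dP$ that vanishes on $PM_dP$, and
\[ S_G=\{x:\ PxP=\tr(Gx)P+\Lambda(x)\}. \]
Move $G$ along the segment from $0$ to $I/(m+1)$. Next, for $0<\varepsilon\le1$, put $a_\varepsilon=P+\varepsilon(I-P)$ and $G_\varepsilon=a_\varepsilon^{-2}/(m+1)$. Since $\tr(G_\varepsilon P)<1$, the systems
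\[ a_\varepsilon^{-1}S_{G_\varepsilon}a_\varepsilon^{-1}=\Big\{x:\ PxP=\frac{\tr x}{m+1}\,P+\Lambda(a_\varepsilon xa_\varepsilon)\Big\} \]
satisfy the rank condition. The right side extends smoothly to $\varepsilon=0$, where it is $S_{d,m}$.
\end{proof}

\section{An obstruction to lifting}\label{sec:obstruction}

We now allow any codimension. Suppose that a system $S$ contains a projection $P$, and let $Q=I-P$. The \textbf{blow-up} of $S$ at $P$ is the system
\[ (S\cap PM_dP)\ \oplus\ \{PxQ+QxP:\ x\in S,\ QxQ=0\}\ \oplus\ QSQ. \]

\begin{lemma}\label{lem:closed}
The lifting property passes to $S\otimes M_l$, to limits in the set of systems, and to blow-ups.
\end{lemma}
\begin{proof}
The first claim follows from associativity of the minimal and maximal tensor products. If $S_i\to S$, choose $*$-preserving linear automorphisms $u_i\to\operatorname{id}$ of $M_d$ with $u_i(S)=S_i$. Let $x_0\in S$ be positive definite. Choi matrices show that, for suitable $\varepsilon_i\to0$, the maps
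\[ u_i+\varepsilon_i\tr(\cdot)u_i(x_0):S\to S_i,\qquad u_i^{-1}+\varepsilon_i\tr(\cdot)x_0:S_i\to S \]
are completely positive. Their compositions tend to the identity, so approximation by \eqref{eq:approx} passes from the $S_i$ to $S$.

The blow-up is the limit of $(P+\varepsilon^{-1}Q)S(P+\varepsilon^{-1}Q)$ as $\varepsilon\to0$. To see this, take a basis adapted to $S\cap PM_dP\subseteq\{x\in S:QxQ=0\}\subseteq S$ and rescale its three parts by $1,\varepsilon,\varepsilon^2$.
\end{proof}

Our contradictions will come from the following form of the non-exactness of $C^*(\mathbb F_2)$. A matrix $f\in M_k$ acts on $\CC^k\otimes H'$ as $f\otimes1$, and we suppress the index of a sequence.

\begin{lemma}\label{lem:free}
There are self-adjoint contractions $x_1,x_2\in B(H)$ for which no sequence of operators $a:H\to\CC^k\otimes H'$ and self-adjoint $f_1,f_2\in M_k$ satisfies
\[ \|a^*a-1\|\to0\qquad\text{and}\qquad\|f_\nu a-ax_\nu\|\to0\quad(\nu=1,2). \]
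\end{lemma}
\begin{proof}
Represent $C^*(\mathbb F_2)$ faithfully and write its generators as $u_\nu=e^{i\pi x_\nu}$. For self-adjoint $f$ and $x$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|e^{if}a-ae^{ix}\|\le\|fa-ax\|.
\end{equation}
So such a sequence would have $a^*e^{i\pi f_\nu}a\to u_\nu$. Since $u_\nu\mapsto e^{i\pi f_\nu}$ defines a representation in $M_k$, the span of $1,u_1,u_2$ would be $1$-exact. This is false by \cite{Pis}; see also \cite[Corollary 10.13]{Kav}.
\end{proof}

\begin{definition}
The \textbf{defect} of a pure $Y\in S\otimes M_l$ is
\[ c(Y)=sl^2-\dim Q_Y(S\otimes M_l)Q_Y-2l\dim\fK_Y+1. \]
\end{definition}

By Lemma \ref{lem:count}(1),
\begin{equation}\label{eq:defect}
c(Y)=jl^2+1-(\rank Y)^2\qquad\text{whenever }\fR_Y=0.
\end{equation}
The proof below interprets $c(Y)$ as the number of real tangent directions at $Y$ that remain once the complex ones are removed.

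\begin{theorem}\label{thm:obstruction}
Suppose that $S$ has the lifting property, and let $Y\in S\otimes M_l$ be pure.
\begin{enumerate}
\item If $Q_Y(S\otimes M_l)Q_Y=Q_Y(\cA\otimes M_l)Q_Y$ for some $C^*$-algebra $S\subseteq\cA\subseteq M_d$, then $c(Y)\le1$.
\item If $l=1$, $\fR_Y=0$, and $c(Y)=1$, then every positive $X\in S\otimes M_n$ satisfies
\[ \dim\fK_X\ \ge\ \dim\ker Y\cdot\rank X. \]
\end{enumerate}
\end{theorem}
\begin{proof}
Conjugating $S\otimes M_l$ by $(Y+Q_Y)^{-1/2}$ gives a system $S'$ in which $Y$ becomes $P_Y$. Consider the real vector space
\[ N=\{P_YxQ_Y:\ x=x^*\in S',\ Q_YxQ_Y=0\}. \]
Purity gives $\dim_{\mathbb R}N=sl^2-\dim Q_YS'Q_Y-1$. Taking real and imaginary parts shows that $N\cap iN=\{xQ_Y:x\in S',\ Q_Yx=0\}$, which has complex dimension $l\dim\fK_Y-1$. So $c(Y)$ is the real codimension of $N\cap iN$ in $N$.

Compress multiplication by $i$ to $N$, using the real part of the inner product. The result is a skew-symmetric operator that leaves $N\cap iN$ invariant. Each of its invariant subspaces is orthogonal, in the complex inner product, to its real orthogonal complement in $N$.

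\medskip
(1) Suppose that $c(Y)\ge2$. The complement of $N\cap iN$ then contains an invariant plane. A real basis $\zeta_1,\zeta_2$ of this plane is linearly independent over $\CC$, so $q=[\tr(\zeta_\nu^*\zeta_{\nu'})]$ is positive definite. With $x_1,x_2$ from Lemma \ref{lem:free}, put $Z=\zeta_1\otimes x_1+\zeta_2\otimes x_2$. By the hypothesis on $\cA$, the positive operator
\[ \begin{bmatrix}P_Y\otimes1&Z\\Z^*&Z^*Z\end{bmatrix} \]
has coefficients in the blow-up of $S'$ at $P_Y$. By Lemma \ref{lem:closed}, it is a limit of elements \eqref{eq:approx} of the blow-up.

The upper left corner of $F$ is $P_Y\otimes t$ with $t$ invertible, and absorbing $t$ into $\theta$ lets us take $t=1$. Extend $\zeta_1,\zeta_2$ by a basis of the complement of the plane in $N$. Let $f_1,f_2\in M_k$ be the coefficients of $\zeta_1,\zeta_2$ in the upper right corner of $F$, and let $D$ be the lower right corner. The $f_\nu$ are self-adjoint, and positivity and orthogonality give $\tau(D)\succeq\sum q_{\nu\nu'}f_\nu f_{\nu'}$.

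Write $\theta=a^*(\cdot)a$ and $e_\nu=f_\nu a-ax_\nu$. Since $a^*a\to1$ and $a^*f_\nu a\to x_\nu$,
\[ \sum q_{\nu\nu'}e_\nu^*e_{\nu'}\ \preceq\ \theta(\tau(D))-\sum q_{\nu\nu'}x_\nu x_{\nu'}+o(1)\ =\ o(1). \]
Thus $e_1,e_2\to0$, contrary to Lemma \ref{lem:free}.

\medskip
(2) Let $\zeta$ be a unit vector spanning the complement of $N\cap iN$. Then $\tr(\zeta^*\zeta')$ is real for all $\zeta'\in N$. Apply a block diagonal congruence to $S\otimes M_{n+1}$, as above, so that $X\oplus Y$ becomes $P_X\oplus P_Y$. Call the resulting corners $S_{11}$, $S_{12}$, and $S_{22}=S'$, and keep the name $\fK_X$ for $\{\beta\in S_{12}:Q_X\beta=0\}$. Since $\fR_Y=0$, every linear map $\ker Y\to\CC^{dn}$ is the restriction of an element of $S_{12}$. Put
\[ \mathcal N=\{\beta\in S_{12}:Q_X\beta Q_Y=0\},\qquad \beta_+=P_X\beta Q_Y,\qquad \beta_-=Q_X\beta P_Y. \]
The map $\beta\mapsto\beta_+$ sends $\mathcal N$ onto $\Hom(\ker Y,\ran X)$. Let $\mathcal M$ be the kernel of its restriction to $\fK_X$, and let
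\[ \mathcal L=\{\beta_+:\beta\in\fK_X\}+\mathcal M\zeta . \]
Then $\dim\mathcal L\le\dim\fK_X$. We assume that $\mathcal L\ne\Hom(\ker Y,\ran X)$ and derive a contradiction.

\smallskip
\emph{Step 1: an extremal direction.} Define two seminorms on $\mathcal N$ by $\|\beta\|_+=\operatorname{dist}(\beta_+,\mathcal L)$ and
\[ \|\beta\|_-^2=\min\{\tr D:\ D\in Q_XS_{11}Q_X,\ D\succeq\beta_-\beta_-^*\}=\max_\Sigma\,\tr(\Sigma\beta_-\beta_-^*). \]
Here $\Sigma$ runs over the compact convex set of positive operators on $\ker X$ with $\tr(\Sigma D)=\tr D$ for all $D\in Q_XS_{11}Q_X$. The equality is semidefinite duality, both programs being strictly feasible.

The kernel of $\|\cdot\|_-$ is $\fK_X$. The seminorm $\|\cdot\|_+$ vanishes there but is not zero. Choose $\beta^0$ minimizing $\lambda=\|\beta^0\|_-^2>0$ subject to $\|\beta^0\|_+=1$, and let $D^0$ attain the corresponding minimum. After subtracting an element of $\fK_X$ from $\beta^0$, we have
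\[ \beta^0_+=\eta+\mu^0\zeta,\qquad \eta\perp\mathcal L,\quad\|\eta\|_2=1,\quad\mu^0\in\mathcal M. \]
Put $b(\beta)=\tr(\eta^*\beta_+)$. Then $\|\beta\|_-^2\ge\lambda|b(\beta)|^2\ge\lambda(2\operatorname{Re}b(\beta)-1)$. By the minimax theorem, a single $\Sigma$ satisfies $\tr(\Sigma\beta_-\beta_-^*)\ge\lambda(2\operatorname{Re}b(\beta)-1)$ for all $\beta$. Equality holds at $\beta^0$, and differentiating there gives
\begin{equation}\label{eq:stationary}
\tr\big(\Sigma\beta_-(\beta^0_-)^*\big)=\lambda\,b(\beta)\qquad(\beta\in\mathcal N).
\end{equation}

\smallskip
\emph{Step 2: two inequalities.} Let $\widetilde S$ be the blow-up at $P_X\oplus P_Y$. With respect to $\ran X\oplus\ran Y\oplus\ker X\oplus\ker Y$, a self-adjoint element of $\widetilde S\otimes\cB$ has the form
\[ F=\begin{bmatrix}T&\mu&Z'&\beta_+\\ \mu^*&P_Y\otimes t_2&\beta_-^*&Z\\ Z'^*&\beta_-&D_1&D_{12}\\ \beta_+^*&Z^*&D_{12}^*&D_2\end{bmatrix}. \]
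Here $\mu\in\mathcal M\otimes\cB$, $\beta\in\mathcal N\otimes\cB$, $Z\in N\otimes_{\mathbb R}\cB_{sa}$, and $D_1\in Q_XS_{11}Q_X\otimes\cB$, while $D_{12}$ and $D_2=D_2^*$ are unrestricted. Set
\[ t_1=\tau(\eta^*T\eta),\quad z=\tau(\eta^*\beta_+),\quad f=\tau(\zeta^*Z),\quad y_1=\tau(D_1)/\lambda,\quad y_2=\tau(D_2). \]
Note that $f=f^*$. If $F\succeq0$, then
\begin{equation}\label{eq:pencils}
\begin{bmatrix}t_1&0&z\\0&t_2&f\\z^*&f&y_2\end{bmatrix}\succeq0\qquad\text{and}\qquad\begin{bmatrix}t_2&z^*\\z&y_1\end{bmatrix}\succeq0.
\end{equation}
For the first, compress blocks $1,2,4$ of $F$ by $\eta\oplus\zeta\oplus Q_Y$ and apply $\tau$ to each block. The entry $\tau(\eta^*\mu\zeta)$ vanishes because $\eta\perp\mathcal M\zeta$. For the second, compress blocks $2,3$ by $(\beta^0_-)^*\Sigma^{1/2}\oplus\Sigma^{1/2}$, apply $\tau$, and use \eqref{eq:stationary}. For real $L$, the inequalities \eqref{eq:pencils} are preserved by the substitution
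\begin{equation}\label{eq:shift}
(f,\,y_2)\mapsto(f-Lt_2,\ y_2-2Lf+L^2t_2).
\end{equation}

\smallskip
\emph{Step 3: near equality.} Take $x_1,x_2$ from Lemma \ref{lem:free} and put $w=\arccos x_2$. For large $L$, define $F_L\in\widetilde S\otimes B(H)$ by
\[ T=P_X\otimes1,\quad t_2=1,\quad \mu=L^{-1}\mu^0\otimes w,\quad Z'=0,\quad\beta=\beta^0\otimes w,\quad Z=\zeta\otimes(L+x_1), \]
with the lower right $2\times2$ corner still to be chosen. By Schur complements, $F_L\succeq0$ precisely when that corner dominates a certain $[E_{ik}]$. Since $\beta_+-\mu Z=\eta\otimes w+O(L^{-1})$, we have
\[ E_{11}=\beta^0_-(\beta^0_-)^*\otimes w^2+O(L^{-2}),\qquad E_{22}=Z^*Z+\eta^*\eta\otimes w^2+O(L^{-1}). \]
Fix a positive definite $D'\in Q_XS_{11}Q_X$, and take $D_1=D^0\otimes w^2+L^{-1}D'\otimes1$, $D_{12}=E_{12}$, and $D_2=E_{22}$. Then $F_L\succeq0$ for large $L$. After the substitution \eqref{eq:shift}, its data $(t_1,t_2,f,z,y_1,y_2)$ are within $O(L^{-1})$ of
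\begin{equation}\label{eq:target}
(1,\ 1,\ x_1,\ w,\ w^2,\ x_1^2+w^2).
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} Approximate each $F_L$ as in \eqref{eq:approx}, apply \eqref{eq:shift}, and let $L\to\infty$. This gives matrices $t_1,t_2,f,z,y_1,y_2$ that satisfy \eqref{eq:pencils}, with $t_1,t_2$ invertible, and whose images under maps $a^*(\cdot)a$ tend to \eqref{eq:target}. Put
\[ a_i=t_i^{1/2}a,\qquad \tilde f=t_2^{-1/2}ft_2^{-1/2},\qquad\tilde z=t_1^{-1/2}zt_2^{-1/2}. \]
By \eqref{eq:pencils}, $a_2^*(\tilde f^2+\tilde z^*\tilde z)a_2\preceq a^*y_2a$ and $a_1^*\tilde z\tilde z^*a_1\preceq a^*y_1a$. Expanding squares as in part (1) yields
\[ \tilde fa_2-a_2x_1\to0,\qquad\begin{bmatrix}0&\tilde z\\ \tilde z^*&0\end{bmatrix}\begin{bmatrix}a_1\\a_2\end{bmatrix}-\begin{bmatrix}a_1\\a_2\end{bmatrix}w\to0. \]
By \eqref{eq:duhamel}, we may apply the cosine to the second relation. Its bottom row then reads $(\cos|\tilde z|)a_2-a_2x_2\to0$. As $a_2^*a_2\to1$, this contradicts Lemma \ref{lem:free}.
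\end{proof}

\subsection{Anticommuting unitaries}

One explicit point can be enough to apply the theorem. The point below is a member of Horodecki's family of $2\times4$ entangled states with positive partial transpose \cite{Hor}, whose relevance to anticommuting unitaries is noted in \cite{EP}.

\begin{corollary}\label{cor:spin}
For $g\ge3$, the operator system spanned by $g$ universal anticommuting self-adjoint unitaries does not have the lifting property.
\end{corollary}
\begin{proof}
The conditional expectation onto the algebra of the first three generators, for the canonical trace, kills the other generators. Lifting passes to UCP retracts, so we may take $g=3$. The system is then $S=\{x\oplus x^T:x\in M_2\}\subseteq\cA=M_2\oplus M_2$.

Let $T=E_{12}+E_{23}+E_{34}\in M_4$, $u=\sqrt2e_1+e_4$, and $v=e_1+\sqrt2e_4$. Since $T^*T+uu^*=TT^*+vv^*$,
\[ Y=\begin{bmatrix}I&T\\T^*&T^*T+uu^*\end{bmatrix}\oplus\begin{bmatrix}I&T^*\\T&TT^*+vv^*\end{bmatrix} \]
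is a positive element of $S\otimes M_4$. Each summand has a three-dimensional kernel.

Let $\beta=\left[\begin{smallmatrix}h_1&h_2\\h_3&h_4\end{smallmatrix}\right]\oplus\left[\begin{smallmatrix}h_1&h_3\\h_2&h_4\end{smallmatrix}\right]\in\fK_Y$. Subtracting $Y(I\otimes h_1)$, assume that $h_1=0$. Then $h_3$ and $h_4-T^*h_2$ lie in $\CC u$, while $h_2$ and $h_4-Th_3$ lie in $\CC v$. As $T^*v=e_2$ and $Tu=e_3$, this forces $\beta=0$. Hence $\fK_Y=\{Y(I\otimes h):h\in\CC^4\}$.

It follows that $Q_Y(S\otimes\CC^4)$ has dimension $12$, so it equals $Q_Y(\cA\otimes\CC^4)$. It also follows that a self-adjoint element of $S\otimes M_4$ supported on $\ran Y$ is $Y(I\otimes t)$, where $t=t^*$ commutes with $T$. Such a $t$ is scalar, so $Y$ is pure. Now $c(Y)=64-18-32+1=15$, and Theorem \ref{thm:obstruction}(1) applies.
\end{proof}

\section{Generic free spectrahedra}\label{sec:generic}

Throughout this section, $4\le s\le d^2-1$. We first find a point of large defect whenever the codimension is not a square.

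\begin{proposition}\label{prop:square}
If $j$ is not a perfect square, then a generic system does not have the lifting property. If $j=m^2$, then a generic system contains a pure $p$ of rank $m$ with $\fR_p=0$ and $c(p)=1$.
\end{proposition}
\begin{proof}
For non-square $j$, we seek a pure element at level at most two that violates Theorem \ref{thm:obstruction}(1) with $\cA=M_d$. The existence of such an element, or of $p$ in the square case, is a semialgebraic condition. So it suffices to achieve it by an arbitrarily small perturbation of a given $S$.

Let $r=\lfloor\sqrt{j+1}\rfloor$, so that $r\le d-1$ and $r^2-1\le j<r(r+2)$. A pure $p\in S$ has rank at most $r$. Perturb $p$ to a positive matrix of rank $r$, and perturb $S$ to contain it. Then move $J$ to a generic subspace of $p^\perp$. Its orthogonal projections into $P_pM_dP_p\ominus\CC p$ and $P_pM_d\ominus\CC p$ now have maximal rank. So $p$ is pure and $\dim\fK_p=\max(1,dr-j)$.

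If $dr\le j$, then $d=r+1$. Thus $Q_pSQ_p=Q_pM_dQ_p$ is one-dimensional, and $c(p)=s-2\ge2$. If $dr>j$, then $\fR_p=0$ and $c(p)=j+1-r^2$. This settles every case except $j=r^2-1$ with $r\ge2$.

In that case, choose $\beta\in\fK_p\setminus\CC p$ and put $C=\beta^*p^\dagger\beta$. By purity, $h^*\beta Q_p\ne0$ for some $h\in\ran p$. If a linear combination $x$ of $C,\beta^*,\beta,p$ has range in $\ran p\ominus\CC h$, then considering $Q_pxQ_p$, $Q_px$, $h^*xQ_p$, and $h^*x$ in turn shows that all four coefficients vanish. The same is therefore true with a generic subspace of dimension $r-1$ in place of $\ran p\ominus\CC h$.

By Lemma \ref{lem:count}(2), $S-C$ contains a positive $W$ of rank at most $r-1$. Perturb $W$ so that its range is such a generic subspace, and perturb $S$ to contain $U=\spn(p,\beta,\beta^*,W+C)$. Then $U\cap P_WM_d=0$, so $U^\perp$ projects onto $P_WM_d$. Move $J$ to a generic subspace of $U^\perp$. Because $r(r-1)\le j\le d(r-1)$, the map $y\mapsto P_Wy$ is injective on $J$, and
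\begin{equation}\label{eq:nomor}
S\cap P_WM_dP_p=S\cap P_WM_dP_W=0.
\end{equation}
Small perturbations keep $p$ pure with $\fR_p=0$. Consider
\[ Y=\begin{bmatrix}p&\beta\\ \beta^*&W+C\end{bmatrix},\qquad \ker Y=\{(u,v):\ pu+\beta v=0,\ Wv=0\}. \]
Then $\rank Y=2r-1$ and $\fR_Y=0$.

To see that $Y$ is pure, let $[x_{ik}]\in S\otimes M_2$ be self-adjoint and vanish on $\ker Y$. As $p$ is pure, we may subtract a multiple of $Y$ so that $x_{11}=0$. Then $x_{12}$ vanishes on $\ker W$ and $x_{21}$ vanishes on $\ker p$. By \eqref{eq:nomor}, $x_{21}=0$, and then $x_{22}=0$. Finally, \eqref{eq:defect} gives $c(Y)=4r-4\ge2$.
\end{proof}

\subsection{Square codimension}

Now let $j=m^2$ and $\kappa=d-m$. To produce an admissible matrix, we need to know that dilation directions detect all of $J$.

\begin{lemma}\label{lem:span}
For generic $S$ and every nonzero $y\in J$, there are a positive $p\in S$ of rank $m$ with $\fR_p=0$ and elements $\beta,\gamma\in\fK_p$ such that $\tr(\gamma^*p^\dagger\beta y)\ne0$.
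\end{lemma}
\begin{proof}
Take $p$ from Proposition \ref{prop:square}. If $m=1$, we may assume that $y$ is self-adjoint and invertible. With $p=\xi\xi^*$ we have $\fK_p=\{\xi h^*:h\perp y\xi\}$. The claim holds because a nondegenerate Hermitian form in dimension $d\ge3$ cannot vanish on a hyperplane.

Let $m\ge2$, and suppose that all the traces in question vanish. Let $\mathcal Z$ be the set of $x\in S$ of rank $m$, not necessarily self-adjoint, for which the natural maps from $S$ to $\Hom(\ker x,\CC^d)$ and to $\Hom(\CC^d,\coker x)$ are onto. This is a smooth Zariski open subset of $\{x\in S:\rank x\le m\}$, and it contains $p$. For generic $S$ that variety has projective dimension $2m\kappa-1\ge1$, so it is irreducible by Bertini's theorem. Hence $\mathcal Z$ is a connected complex manifold.

The spaces
\[ \{\beta'\in S:\ker\beta'\supseteq\ker x\},\qquad\{\beta\in S:\ran\beta\subseteq\ran x\} \]
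form holomorphic bundles over $\mathcal Z$. On them, $\tr(\beta'x^{-1}\beta y)$ is a well-defined holomorphic bilinear form. It vanishes at the self-adjoint points near $p$, which form a maximally totally real submanifold. So it vanishes on all of $\mathcal Z$. We will compute its residues at a matrix of rank $m-1$.

We claim that a generic $S$ contains an $x_0$ of rank $m-1$ with these properties.
\begin{enumerate}
\item[(a)] The map $S\to\Hom(\ker x_0,\coker x_0)$ is onto.
\item[(b)] There are a basis $e_1,\dots,e_d$ of $\CC^d$, nonzero functionals $\phi_i$ on $\ker x_0$, and $\beta_i'\in S$ with $\beta'_i|_{\ker x_0}=e_i\phi_i$, such that each $S\to\Hom(\ker\phi_i,\CC^d)$ is onto.
\item[(c)] There are a basis $f_1,\dots,f_d$ of row vectors, nonzero $\psi_k\in\coker x_0$, and $\beta_k\in S$ equal to $\psi_kf_k$ modulo $\ran x_0$, such that each $S\to\Hom(\CC^d,\coker x_0/\CC\psi_k)$ is onto.
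\end{enumerate}
Indeed, the pairs $(x_0,S)$ with $0\ne x_0\in S$ and $\rank x_0\le m-1$ form an irreducible variety. It maps onto the complex Grassmannian because $(\kappa+1)^2\le s-1$. Each condition is open and constructible, so we need only see that each can be satisfied. For (a), this follows from the same inequality. For (b), fix pairwise non-proportional $\phi_i$ and corresponding $\beta'_i$, and let $S$ be generic subject to containing $x_0,\beta_1',\dots,\beta_d'$. Restriction to $\ker\phi_i$ kills $x_0$ and $\beta'_i$ and keeps the other $\beta'_k$ independent. Its rank is therefore $\min(s-2,d\kappa)=d\kappa$. Transposing gives (c), and the claim follows.

By (a), the Schur complement is a submersion from a neighborhood of $x_0$ in $S$ to $\Hom(\ker x_0,\coker x_0)$. Fix $i,k$ and choose $x_t\to x_0$ in $S$ with Schur complement $t\psi_k\phi_i$. In bases for which $x_0=I\oplus0$, we have $x_t=u_t(I\oplus t\psi_k\phi_i)v_t$ with $u_t,v_t\to I$. By (b) and (c), $x_t\in\mathcal Z$ for small $t\ne0$, and $\beta'_i,\beta_k$ are limits of elements $\beta'(t),\beta(t)$ of the two bundles at $x_t$. The factorization shows that
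\[ t\,\beta'(t)\,x_t^{-1}\beta(t)\ \to\ e_if_k. \]
Hence $f_kye_i=0$ for all $i,k$, and so $y=0$.
\end{proof}

\begin{proposition}\label{prop:necessary}
A generic system of codimension $m^2$ that has the lifting property satisfies the rank condition.
\end{proposition}
\begin{proof}
Proposition \ref{prop:square} and Theorem \ref{thm:obstruction}(2) give $\dim\fK_Z\ge\kappa\rank Z$ for every positive $Z\in S\otimes M_k$. By Lemma \ref{lem:count}(1),
\begin{equation}\label{eq:rank}
\rank Z\ge mk\qquad\text{whenever }\fR_Z=0.
\end{equation}
Use Lemma \ref{lem:span} to choose $p_i,\beta_i,\gamma_i$, for $1\le i\le l$, so that the functionals $y\mapsto\tr(\gamma_i^*p_i^\dagger\beta_iy)$ separate the points of $J$. Let $Y=\bigoplus p_i$, let $\beta\in\fK_Y$ be the column $(\beta_i)$, and put $C=\beta^*Y^\dagger\beta$.

Given a positive $W\in S\otimes M_n-C\otimes I_n$, form $Z$ as in \eqref{eq:dilate}. For an element of $\fR_Z$, the first block row gives equations
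\[ p_iy'_{ik}+\beta_iy_k=0,\qquad y'_{ik},\,y_k\in J,\quad i\le l,\ k\le n. \]
Multiply by $\gamma_i^*p_i^\dagger$ and take traces. The first term becomes $\tr(\gamma_i^*y'_{ik})=0$, so every $y_k$ is zero. Then $y'_{ik}=0$ because $\fR_{p_i}=0$. Thus $\fR_Z=0$, and \eqref{eq:rank} gives $\rank W\ge mn$.

We have shown that $C$ is admissible. By Lemma \ref{lem:slice}(2), $S$ is a limit of systems that satisfy the rank condition. These form a semialgebraic set by Proposition \ref{prop:sdp}, and a generic system is not on its boundary.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $3\le g\le d^2-2$. For a generic $g$-tuple $A$ of self-adjoint $d\times d$ matrices with $\cD_A$ bounded, the following are equivalent.
\begin{enumerate}
\item The operator system $S_A$ has the lifting property.
\item There is an integer $m\ge1$ with $d^2-1-g=m^2$, and $\rank L_A(X)\ge mn$ for all $n$ and all $X\in\cD_A(n)$.
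\item There is an integer $m\ge1$ with $d^2-1-g=m^2$, and $C^*_e(\cD_A)\cong\cO_{m(d-m)}$.
\item The $C^*$-algebra $C^*_e(\cD_A)$ is exact.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ hold without genericity. If $d^2-1-g$ is a perfect square, then $(2)$ holds on a nonempty open set of tuples.
\end{theorem}
\begin{proof}
Theorem \ref{thm:cuntz} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ holds because Cuntz algebras are nuclear \cite{Cun}. Exactness passes to operator subsystems \cite[Corollary 5.8]{KPTT}, so $(4)\Rightarrow(1)$ follows from \cite[Theorem 6.6]{Kav}.

By Propositions \ref{prop:square} and \ref{prop:necessary}, the systems for which $(1)\Rightarrow(2)$ fails have a proper Zariski closure. This closure is invariant under congruence. Every system is congruent to some $S_A$, so the closure does not contain every $S_A$, and it therefore omits $S_A$ for generic $A$. The last claim follows from Example \ref{ex:model} and Proposition \ref{prop:sdp}.
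\end{proof}

\begin{example}
Let $d\ge3$ and $S=B^\perp$, where $B$ is self-adjoint, invertible, and indefinite. If $B$ or $-B$ has exactly one positive eigenvalue, then $S$ is congruent to $S_{d,1}$ and has the lifting property. Otherwise $B$ has an isotropic plane, with basis $\xi_1,\xi_2$, and $[\xi_i\xi_k^*]\in S\otimes M_2$ violates the rank condition. Each signature gives an open congruence class, so the lifting property fails for all such $B$.
\end{example}

Evert and Passer show that when $g=d^2-1$, the free polar dual $\cD_A^\circ$ is always a free spectrahedron \cite[\S3.2]{EP}. For generic tuples with $g\ge3$, no other length has this property.

\begin{corollary}
Let $3\le g\le d^2-2$. For generic $A$, the set $\cD_A$ is not the closed matrix convex hull of any one of its levels. In particular, $\cD_A^\circ$ is not a free spectrahedron.
\end{corollary}
\begin{proof}
If level $n$ generates $\cD_A$, then the operator system of $\cD_A$ embeds in $C(\cD_A(n),M_n)$. Its envelope is then subhomogeneous. It is therefore exact but not a Cuntz algebra, contrary to Theorem \ref{thm:main}. If $\cD_A^\circ=\cD_B$, then the bipolar theorem makes $\cD_A$ the matrix convex hull of $B$ and $0$, which is generated by one level.
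\end{proof}

Genericity cannot be dropped from $(1)\Rightarrow(2)$. For example, the diagonal matrices in $M_4$ have the lifting property and codimension $12$. We have not classified the exceptional systems, nor have we treated $g=2$. For square codimension, Lemma \ref{lem:closed} shows that every limit of systems satisfying the rank condition also has the lifting property.

\begin{question}
Which $C^*$-algebras occur as $C^*_e(S^*)$ when $S$ is a limit of systems satisfying the rank condition?
\end{question}

\end{document}
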